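# A short proof of the Cimasoni–Florens signature theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cimasoni and Florens defined the signature and nullity of a colored link from a C-complex, and identified them with twisted invariants of any spanning surface in the 4-ball. We give a short proof of this theorem. One explicit chain map identifies the twisted homology of the complement of a pushed-in C-complex with the reduced homology of a graph, and the intersection form is read off at a single point. The argument treats all C-complexes and all points of $(S^1\setminus\{1\})^\mu$ at once. It therefore also proves that the signature and nullity are link invariants, without using moves between C-complexes.

## 1. Introduction

### 1.1. The theorem

We work in the smooth category. Let $L=L_1\cup\dots\cup L_\mu\subset S^3$ be a *colored link*, that is, an oriented link partitioned into nonempty sublinks. Fix $\omega\in(S^1\setminus\{1\})^\mu$.

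A *C-complex* for $L$ is a union $S=S_1\cup\dots\cup S_\mu$ of compact oriented surfaces in $S^3$, without closed components and with $\partial S_i=L_i$, which meet only in *clasps*. This means that each component of $S_i\cap S_j$ has a neighborhood, its *box*, which meets no third surface and has coordinates $(x,y,z)\in[-2,2]^3$ in which
$$S_i=\{x=0,\ z\le1\},\qquad S_j=\{y=0,\ z\ge-1\}.$$
We take the boxes disjoint, with $\partial_x$ and $\partial_y$ the positive normals of $S_i$ and $S_j$. Neither $S$ nor the $S_i$ need be connected. Every colored link has a C-complex [Ci, Lemma 1].

Let $\varepsilon\in\{\pm1\}^\mu$, and let $\xi$ be a 1-cycle in $S$ that crosses boxes only along their $z$-axes. Pushing $\xi$ off each $S_i$ in the normal direction $\varepsilon_i$ gives a cycle $\xi^\varepsilon$ in $S^3\setminus S$. Let $A^\varepsilon$ be the matrix of the form $\operatorname{lk}(\xi^\varepsilon,\zeta)$ in a basis of $H_1(S;\mathbb Z)$. Since $A^{-\varepsilon}=(A^\varepsilon)^T$, the matrix
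$$H_S(\omega)=\sum_\varepsilon\ \prod_{i=1}^\mu(1-\overline\omega_i^{\,\varepsilon_i})\,A^\varepsilon$$
is Hermitian. Cimasoni and Florens [CF] define
$$\sigma_L(\omega)=\operatorname{sign}H_S(\omega),\qquad \eta_L(\omega)=\operatorname{null}H_S(\omega)+\beta_0(S)-1,$$
where $\beta_0(S)$ is the number of components of $S$.

A *spanning surface* for $L$ is a union $F=F_1\cup\dots\cup F_\mu$ of compact oriented neatly embedded surfaces in $B^4$, with $\partial F_i=L_i$, pairwise transverse and without triple points. We allow the $F_i$ to be disconnected. Put
$$X=S^3\setminus L,\qquad W_F=B^4\setminus F.$$
Using compact exteriors instead would change neither homology nor intersection numbers.

These spaces carry the unitary rank one local system with monodromy $\prod_i\omega_i^{\operatorname{lk}(\gamma,F_i)}$ along a loop $\gamma$. We write $H_*^\omega$ for its homology. A twisted chain is a sum of singular simplices, each with a flat section as its coefficient. The intersection form $\varphi_F^\omega$ on $H_2^\omega(W_F)$ counts a transverse intersection point with coefficients $a,b$ as $\pm a\overline b$. For $\omega$ of finite order, these are the groups and the form defined in [CF, §6] by a cyclic cover.

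**Theorem 1.** *For every C-complex $S$ and every spanning surface $F$ for $L$, and every $\omega\in(S^1\setminus\{1\})^\mu$,*
$$\operatorname{sign}H_S(\omega)=\operatorname{sign}\varphi_F^\omega$$
*and*
$$\operatorname{null}H_S(\omega)+\beta_0(S)-1=\dim H_1^\omega(X)=\operatorname{null}\varphi_F^\omega+\dim H_1^\omega(W_F)-\dim H_3^\omega(W_F).$$
*In particular, $\sigma_L$ and $\eta_L$ do not depend on $S$, and are isotopy invariants of $L$.*

This contains the main theorem of Cimasoni and Florens [CF, Theorem 6.1], which assumes that $\omega$ has finite order and that each $F_i$ is connected. It also contains their invariance theorem [CF, Theorem 2.1].

### 1.2. Earlier proofs

C-complexes and the two-component case of these invariants go back to Cooper [Co]. The proof in [CF] uses finite abelian branched covers and the $G$-signature theorem. Independence of $S$ is proved there separately, using a list of moves relating C-complexes. Davis, Martin and Otto [DMO] showed that this list is incomplete, and repaired the argument with an additional move.

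The simplest complete route that I know in the literature combines three papers.

- Viro [V, §2.3] proved, by a short cobordism argument, that $\operatorname{sign}\varphi_F^\omega$ is independent of $F$.
- Conway, Friedl and Toffoli [CFT, Theorem 1.3] computed the intersection form for a pushed-in C-complex over a localized Laurent ring. They build closed surfaces in the $\mathbb Z^\mu$-cover, show through a diagram of three Mayer–Vietoris sequences that these form a basis, and then compute their intersections.
- Conway, Nagel and Toffoli [CNT, Proposition 1.1 and §3] deduced the signature and nullity formulas for all $\omega$, changing coefficients by a universal coefficient spectral sequence. They also allow locally flat surfaces, which we do not consider.

### 1.3. What is new

Almost all the work in that route lies in passing from the C-complex to twisted homology. Our contribution is a direct proof of this step, in the following form.

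**Proposition 2.** *Let $F$ be the push-in of an arbitrary C-complex $S$, as defined in §2.2. Then*
$$H_k^\omega(W_F)\cong\widetilde H_{k-1}(S;\mathbb C)\qquad\text{for all }k.$$
*Under this isomorphism, $\varphi_F^\omega$ has matrix $\prod_i|1-\omega_i|^{-2}\cdot\overline{H_S(\omega)}$.*

The idea is to average the $2^\mu$ push-offs of a spine of $S$, with complex weights of sum $1$. This average can be filled in two ways: by a twisted chain near $S$, given by the three-term formula (4), and by the cone to the center of the ball. The difference of the two fillings takes the cells of the spine to the dual cells of a stratification of $W_F$. So it is an isomorphism on homology. Two of the resulting cycles, taken with different widths, meet only at the center.

This replaces the computation of [CFT] and the change of coefficients in [CNT]. Since it applies to every $S$ and in every degree, it also gives the nullity and makes the moves of [CF, DMO] unnecessary. In §5 it yields the presentation of the localized Alexander module in a few lines.

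Some ingredients are borrowed. Cutting along the trace of the push-in and coning off push-offs is classical, and our cycles are versions of those in [CF, §6.2] and [CFT]. The averaged push-off appears, on homology, in [DFL, §4.1]. Dividing by $\omega_i-1$ is the usual regularization of twisted cycles [AK]. Section 3 is Viro's argument, written out to keep the paper self-contained.

Beyond elementary algebraic topology, we use only Sard's theorem, the Thom isomorphism, and Poincaré–Lefschetz duality with local coefficients.

## 2. Proof of Proposition 2

### 2.1. A spine and its push-offs

Cut each $S_i$ into discs, called *faces*, along disjoint properly embedded arcs that miss the boxes. Let $\Gamma\subset S$ be the dual graph. It has:

- a vertex in each face, outside the boxes;
- an *arc edge* for each cutting arc, crossing that arc once;
- a *clasp edge* for each clasp, crossing its box along the $z$-axis.

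The graph meets each face in a star. So $S_i$ strongly deformation retracts onto $\Gamma\cap S_i$, which contains the clasps of $S_i$. Hence $S$ deformation retracts onto $\Gamma$.

Define a thickening $\theta\colon[-1,1]^\mu\times\Gamma\to S^3$ as follows. In a box, put
$$\theta\big(s,(0,0,z)\big)=\big(s_i\,\rho(z),\ s_j\,\rho(-z),\ z\big),\qquad \rho(z)=\min(1,2-z).$$
For $g\in\Gamma\cap S_i$ outside the boxes, let $\theta(s,g)$ depend only on $s_i$, and run along a short positive transversal to $S_i$ that meets $S$ only at $g=\theta(0,g)$. Choose these transversals continuously, extending those on the boundaries of the boxes. Then
$$\begin{aligned}\theta(s,g)\in S_k&\iff s_k=0\text{ and }g\in S_k,\\ \theta(s,g)\in L_k&\iff s_k=0\text{ and }g\in L_k.\end{aligned}\tag{1}$$
For a cycle $\xi$ in $\Gamma$, the cycle $\theta(\varepsilon,\xi)$ is the push-off $\xi^\varepsilon$.

### 2.2. The push-in and its strata

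Let $o$ be the center of $B^4$. Write $(q,d)$ for the point $(1-d)q$ at depth $d$ below $q\in S^3$. Choose smooth functions $h_i\colon S_i\to[0,1)$ that vanish exactly on $L_i$ and have nonzero differential there, with $h_i=(1-z)/4$ and $h_j=(1+z)/4$ in each box. Put
$$F_i=\{(q,h_i(q)):q\in S_i\},\qquad M_i=\{(q,d):q\in S_i,\ 0\le d\le h_i(q)\}.$$
The union $F$ of the $F_i$ is the *push-in* of $S$. It is a spanning surface, with one transverse double point below the midpoint of each clasp. Write $W=W_F$.

The open set $W_0=B^4\setminus\bigcup_iM_i$ is star-shaped about $o$. We divide the rest of $W$ into contractible strata, one for each cell of $\Gamma$.

- For an arc edge $e$ in $S_i$, let $D_e$ be the part of $M_i\setminus F$ lying on or below its cutting arc. It is homeomorphic to $(0,1)\times[0,1)$.
- For a clasp edge $e$, let $D_e$ be the corresponding component of $(M_i\cap M_j)\setminus F$. It is the triangle $\{x=y=0,\ 0\le4d<1-|z|\}$.
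- For a vertex $v$ in $S_i$, let $D_v$ be the part of $M_i\setminus F$ lying on or below its face and in no $D_e$.

To see that $D_v$ is contractible, slice it by the surfaces $d=\tau h_i$ for $0\le\tau<1$. Each slice is the open face with one slit for each of its clasps, running in from the boundary. In box coordinates, the slit is the part of the clasp where $\tau h_i\le h_j$, namely $z\ge(\tau-1)/(\tau+1)$. The slits only shorten as $\tau$ grows, and never disappear. So $D_v$ is homeomorphic to the product of an open disc and $[0,1)$.

Consider the filtration by open sets
$$W_{-1}=\emptyset\ \subset\ W_0\ \subset\ W_1=W_0\cup\bigcup_vD_v\ \subset\ W_2=W.$$
For $k=1,2$, the set $W_k\setminus W_{k-1}$ is closed in $W_k$ and is a neat submanifold of codimension $k$ with contractible components. The Thom isomorphism, and contractibility of $W_0$ when $k=0$, give the following.

> **(2)** The homology $H_*^\omega(W_k,W_{k-1})$ is concentrated in degree $k$. There it has a basis consisting of one small transverse $k$-disc for each stratum of codimension $k$, taken with any invertible coefficient.

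For $k=0$ the disc is the point $o$. For $k=1,2$ the discs may be taken in $S^3$, because the strata are neat.

Fix a unitary trivialization of the local system over $W_0$. Coefficients at points of $W_0$, and in particular of $S^3\setminus S$, are now complex numbers. Linking number with $F_i$ is intersection number with $M_i$. Hence a flat section is multiplied by $\omega_i$ when it crosses $S_i$ positively.

### 2.3. The averaged push-off is null-homotopic

Set
$$p_i^+=\frac{\omega_i}{\omega_i-1},\qquad p_i^-=\frac{-1}{\omega_i-1},\qquad p^\varepsilon=\prod_ip_i^{\varepsilon_i}.$$
Then $p_i^++p_i^-=1$ and $|1-\omega_i|^2p_i^\pm=1-\omega_i^{\pm1}$. Therefore
$$\sum_\varepsilon p^\varepsilon=1,\qquad \sum_\varepsilon p^\varepsilon A^\varepsilon=\prod_i|1-\omega_i|^{-2}\cdot\overline{H_S(\omega)}.\tag{3}$$
The *averaged push-off* is the chain map
$$J(c)=\sum_\varepsilon p^\varepsilon\,\theta(\varepsilon,c)$$
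from cellular chains of $\Gamma$ to chains in $S^3\setminus S$.

In the $i$th factor of $[-1,1]^\mu$, let $u_i$ be the 0-chain $p_i^+[1]+p_i^-[-1]$. Let $a_i$ be the interval $[-1,1]$, with coefficient $1/(\omega_i-1)$ on its negative half and $\omega_i/(\omega_i-1)$ on its positive half. When this interval is mapped positively across $S_i$, the coefficient is a flat section. So $a_i$ becomes a twisted chain with $\partial a_i=u_i$.

Below, products of these chains with cells of $\Gamma$ stand for their images under $\theta$. Thus $J(c)=u_1\times\dots\times u_\mu\times c$. Since $u_k$ has total weight $1$, *the factor $u_k$ can be omitted wherever $\theta$ is independent of $s_k$*.

For a vertex or arc edge $c$ in $S_i$, define
$$T(c)=a_i\times c.$$
Now let $e$ be a clasp edge from $v\in S_i$ to $w\in S_j$. Split it at the midpoint $m$ of the clasp as $e=e'+e''$, where $e'$ runs from $v$ to $m$. Define
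$$T(e)=a_i\times u_j\times e'\ -\ a_i\times a_j\times m\ +\ u_i\times a_j\times e''.\tag{4}$$

In these formulas, a factor $a_k$ occurs only over a cell contained in $S_k\setminus L_k$. By (1), each term therefore misses $L$. It crosses $S_k$ only if it has a factor $a_k$, and then exactly at $s_k=0$, where its coefficient is multiplied by $\omega_k$. So all the terms are twisted chains in $X$.

We claim that
$$\partial T+T\partial=J.\tag{5}$$
For vertices and arc edges this is the Leibniz rule $\partial(a_i\times c)=u_i\times c-a_i\times\partial c$. For a clasp edge,
$$\begin{aligned}
\partial(a_i\times u_j\times e')&=u_i\times u_j\times e'-a_i\times u_j\times m+T(v),\\
-\partial(a_i\times a_j\times m)&=a_i\times u_j\times m-u_i\times a_j\times m,\\
\partial(u_i\times a_j\times e'')&=u_i\times u_j\times e''+u_i\times a_j\times m-T(w).
\end{aligned}$$
Here we omitted $u_j$ over $v$ and $u_i$ over $w$. The sum is $J(e)-T(w-v)$, which proves (5).

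### 2.4. Homology

For a chain $c$ in $S^3\setminus S$, let $Kc$ be its cone with vertex $o$, a chain in $W_0$. Put
$$\Psi=KJ-T.$$
By (3) and (5), we have $\partial\Psi(v)=-o$ for a vertex and $\partial\Psi(e)=-\Psi(\partial e)$ for an edge. Extend $\Psi$ to the augmented chain complex of $\Gamma$ by sending the generator in degree $-1$ to $o$. We obtain maps
$$\Psi\colon\widetilde C_{k-1}(\Gamma;\mathbb C)\longrightarrow C_k^\omega(W_k)\quad(k=0,1,2),\qquad \partial\Psi=-\Psi\partial.$$

The cones lie in $W_0$, so only $T$ meets the other strata. It does so as follows.

- For a vertex $v$, the segment $T(v)$ meets $W\setminus W_0$ only at $v\in D_v$.
- For an arc edge $e$, the strip $T(e)$ meets $W\setminus W_1$ only at the point of $D_e$ where $e$ crosses its arc.
- For a clasp edge $e$, the chain $T(e)$ meets $W\setminus W_1$ only at the center $m\in D_e$ of the middle square in (4). Indeed, it misses the cutting arcs, and by (1) it meets a clasp only where $s_i=s_j=0$.

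Each of these intersections is transverse and has an invertible coefficient. So $\Psi$ sends the cellular basis of $\widetilde C_{k-1}(\Gamma;\mathbb C)$ to a basis as in (2).

Filter $\widetilde C_*(\Gamma;\mathbb C)$ by degree, and $C_*^\omega(W)$ by the $W_k$. We have shown that $\Psi$ induces homology isomorphisms on the successive quotients. By the five lemma, it induces isomorphisms
$$\widetilde H_{k-1}(S;\mathbb C)=\widetilde H_{k-1}(\Gamma;\mathbb C)\ \cong\ H_k^\omega(W)\qquad\text{for all }k.$$

### 2.5. The intersection form

Let $\xi,\zeta$ be integral 1-cycles in $\Gamma$. The support of $J\xi$ is compact and disjoint from $\Gamma$. So for small $\delta>0$ it is disjoint from $N_\delta=\theta([-\delta,\delta]^\mu\times\Gamma)$.

Leave $\Psi\xi$ as it is, and move $\Psi\zeta$ by two homotopies in $W$. First make it thinner, replacing $\theta(s,g)$ by $\theta(\delta s,g)$. This stays in $W$, because (1) holds at all intermediate widths. Then scale it toward $o$ by a factor slightly less than $1$. This stays in $W$, because $W$ is open in $B^4$ and the cycle has compact support.

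The moved cycle misses $S^3$, so it misses $T\xi$. It lies in the cone over $N_\delta$, so it meets $KJ\xi$ only at $o$. Near $o$, the two cycles are the cones on
$$\sum_\varepsilon p^\varepsilon\xi^\varepsilon\qquad\text{and}\qquad\sum_{\varepsilon'}p^{\varepsilon'}\theta(\delta\varepsilon',\zeta).$$
The intersection number of the cones on two disjoint cycles in $S^3$ is their linking number. Moreover, each $\theta(\delta\varepsilon',\zeta)$ is homotopic to $\zeta$ inside $N_\delta$, hence away from every $\xi^\varepsilon$. Therefore
$$\varphi_F^\omega(\Psi\xi,\Psi\zeta)=\sum_{\varepsilon,\varepsilon'}p^\varepsilon\,\overline{p^{\varepsilon'}}\,\operatorname{lk}(\xi^\varepsilon,\zeta)=\sum_\varepsilon p^\varepsilon\operatorname{lk}(\xi^\varepsilon,\zeta).$$
By (3), this completes the proof of Proposition 2. ∎

## 3. Changing the spanning surface, after Viro

**Lemma 3.** *Let $N$ be a compact oriented $n$-manifold. Let $Q$ be a finite union of compact neat submanifolds $Q_i$ of codimension two, pairwise transverse in $N$ and in $\partial N$, and without triple points. Give $N\setminus Q$ a unitary rank one local system that is nontrivial on every meridian. Then the twisted intersection pairing*
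$$H_k(N\setminus Q)\times H_{n-k}(N\setminus Q,\ \partial N\setminus Q)\longrightarrow\mathbb C$$
*is perfect.*

*Proof.* Remove thin, compatible open tubular neighborhoods of the $Q_i$ to get a compact exterior $E$. Then $\partial E=(E\cap\partial N)\cup R$, where $R=\bigcup_iR_i$ and $R_i$ lies on the boundary of the $i$th tube.

A circle with nontrivial monodromy is acyclic, and so is any bundle of such circles. Each $R_i$ and each $R_i\cap R_j$ is a bundle of meridians, and triple intersections are empty. By Mayer–Vietoris, $R$ is acyclic. The same holds for $R\cap\partial N$. Hence $H_*(E,E\cap\partial N)\cong H_*(E,\partial E)$, and the claim is Poincaré–Lefschetz duality for $E$. ∎

We also use the following fact. For any subspace $V$ of a nonsingular Hermitian space $U$,
$$\operatorname{sign}U=\operatorname{sign}V+\operatorname{sign}V^\perp.\tag{6}$$
Indeed, $I=V\cap V^\perp$ is isotropic, so $U$ has the same signature as $I^\perp/I=(V/I)\oplus(V^\perp/I)$.

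**Lemma 4.** *The signature of $\varphi_F^\omega$ does not depend on the spanning surface $F$.*

*Proof.* Let $F,F'$ be spanning surfaces, made radial near $S^3$ by an isotopy. They glue to closed oriented surfaces $P_i=F_i\cup-F_i'$ in $S^4=B^4\cup-B^4$. Put
$$Z=S^4\setminus\bigcup_iP_i=W_F\cup_X-W_{F'}.$$

By the Pontryagin–Thom construction, $P_i$ is the oriented transverse zero set of a section of a complex line bundle over $S^4$. This bundle is trivial because $H^2(S^4;\mathbb Z)=0$. So the section is a function $f_i\colon S^4\to\mathbb C$.

Extend the $f_i$ generically over $B^5$. By Sard's theorem, their zero sets $Q_i$ are pairwise transverse neat 3-manifolds. There are no triple points, since $6>5$. On $\Omega=B^5\setminus\bigcup_iQ_i$, use $(f_1,\dots,f_\mu)$ to pull back the local system on $(\mathbb C^*)^\mu$ with monodromies $\omega_1,\dots,\omega_\mu$. It extends the given systems on $W_F$ and $W_{F'}$, whose first integral homology groups are generated by meridians.

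By Lemma 3, the intersection form on $U=H_2^\omega(Z)$ is nonsingular. We compute its signature in two ways.

First, consider the exact sequence
$$H_3^\omega(\Omega,Z)\xrightarrow{\ \partial\ }U\xrightarrow{\ \iota\ }H_2^\omega(\Omega).$$
We have $b\cdot\partial c=\pm\,\iota(b)\cdot c$. By Lemma 3 for $B^5$, it follows that $(\operatorname{im}\partial)^\perp=\ker\iota=\operatorname{im}\partial$. So $\operatorname{sign}U=0$ by (6).

Second, let $V,V'\subset U$ be the images of $H_2^\omega(W_F)$ and $H_2^\omega(W_{F'})$. By Lemma 3 for $B^4$, a class is orthogonal to $V$ exactly when its image in $H_2^\omega(Z,W_{F'})\cong H_2^\omega(W_F,X)$ vanishes. Thus $V^\perp=V'$, and (6) gives
$$0=\operatorname{sign}U=\operatorname{sign}\varphi_F^\omega-\operatorname{sign}\varphi_{F'}^\omega.\qquad∎$$

## 4. Proof of Theorem 1

A Hermitian matrix and its complex conjugate have the same signature and nullity. So Proposition 2 gives the signature formula for the push-in of $S$, and Lemma 4 extends it to every $F$.

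For any $F$, there is an exact sequence
$$H_2^\omega(W_F)\xrightarrow{\ j\ }H_2^\omega(W_F,X)\to H_1^\omega(X)\to H_1^\omega(W_F)\to H_1^\omega(W_F,X)\to0.$$
The last term is $H_0^\omega(X)$, which vanishes because $X$ is connected and the monodromy is nontrivial. By Lemma 3, the map $j$ is the adjoint of $\varphi_F^\omega$, so its cokernel has dimension $\operatorname{null}\varphi_F^\omega$. The same lemma gives $\dim H_1^\omega(W_F,X)=\dim H_3^\omega(W_F)$. Hence
$$\dim H_1^\omega(X)=\operatorname{null}\varphi_F^\omega+\dim H_1^\omega(W_F)-\dim H_3^\omega(W_F).$$
When $F$ is the push-in of $S$, Proposition 2 shows that the three terms on the right are $\operatorname{null}H_S(\omega)$, $\beta_0(S)-1$ and $0$. This proves both nullity formulas.

Finally, $\operatorname{sign}\varphi_F^\omega$ and $\dim H_1^\omega(X)$ do not involve $S$, so $\sigma_L$ and $\eta_L$ are independent of $S$. An ambient isotopy carries a C-complex to one with the same matrices, so they are isotopy invariants. ∎

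## 5. A by-product: the Alexander module

Let $\Lambda=\mathbb Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$, and let $\Lambda'$ be obtained by inverting all $1-t_i$. Let $\widetilde X$ be the $\mathbb Z^\mu$-cover of $X$ given by the linking numbers with the $L_i$. Put
$$A(t)=\sum_\varepsilon\ \prod_i\big(\varepsilon_i\,t_i^{(1-\varepsilon_i)/2}\big)\,A^\varepsilon.$$
When the $S_i$ are connected and meet pairwise, the following is [CF, Corollary 3.6].

**Corollary 5.** *For every C-complex $S$,*
$$H_1(\widetilde X)\otimes_\Lambda\Lambda'\ \cong\ \operatorname{coker}_{\Lambda'}A(t)\ \oplus\ (\Lambda')^{\beta_0(S)-1}.$$

*Proof.* Localization is exact, so the left side is the twisted homology $H_1(X;\Lambda')$. The construction of $J$ and $T$ works over $\Lambda'$, with $t_i$ in place of $\omega_i$.

Put $Y=S^3\setminus S$. By (5), $T$ is a chain map, up to sign, into $C_{*+1}(X,Y;\Lambda')$. The strata $D_v$ and $D_e$ meet $S^3$ in open discs and open arcs. So the argument of §2.4 shows that $T$ induces isomorphisms $H_k(S;\Lambda')\cong H_{k+1}(X,Y;\Lambda')$, with constant coefficients on $S$. By (5), the connecting homomorphism becomes $J$.

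By Alexander duality, $Y$ is connected. Hence $J$ is the augmentation in degree $0$, and the sequence of the pair gives
$$H_1(S;\Lambda')\xrightarrow{\ J\ }H_1(Y;\Lambda')\to H_1(X;\Lambda')\to\widetilde H_0(S;\Lambda')\to0.$$
The last module is free of rank $\beta_0(S)-1$, so it splits off. In Alexander dual bases, $J$ has matrix $\sum_\varepsilon p^\varepsilon(A^\varepsilon)^T=\prod_i(1-t_i)^{-1}A(t)$. ∎
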